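\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}
\newcommand{\sfl}{\mathrm{sf}}
\newcommand{\sK}{\mathrm{sK}}
\newcommand{\del}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
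\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Scattering theory of the Hitchin metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger and geodesic flows of the $L^2$ metric on the $\mathrm{SU}(n)$ Hitchin moduli space, for every $n\ge2$ and every genus at least two. Our main result is asymptotic completeness over the generic directions of the Hitchin base. The states which escape through these directions span a copy of $L^2$ of the base, and all of them become constant along the Hitchin fibers. Thus none of the infinitely many nonconstant Fourier modes of the semiflat metric gives a scattering channel there. The classical counterpart is that the geodesics with a generic limiting direction form a set of measure zero.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the long time dynamics of the Hitchin metric $g_{L^2}$ on the moduli space $\calM$ of stable $\mathrm{SL}(n,\C)$ Higgs bundles of degree $0$ over a compact Riemann surface $X$. Throughout, $n\ge 2$ and the genus $g_X$ is at least $2$. Let $\pi:\calM\to\calB$ be the Hitchin fibration, $k=\dim_\C\calB$, and $\calB'\subset\calB$ the locus of smooth spectral curves. The special K\"ahler metric $g_\sK$ makes $\calB'$ a cone, with radial function $r$. We write $tu$ and $u/t$ for the dilations of this cone.

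The shape of $g_{L^2}$ at infinity over $\calB'$ is now known. Gaiotto, Moore and Neitzke \cite{gmn} predicted that it approaches the semiflat metric $g_\sfl$ exponentially fast. Mazzeo, Swoboda, Wei\ss{} and Witt \cite{msww} obtained a polynomial rate for $n=2$. Exponential rates were obtained by Dumas and Neitzke \cite{dn} along the Hitchin section, by Fredrickson \cite{fr} for simply ramified spectral curves, and by Mochizuki \cite{mo} over all of $\calB'$. For the volume growth see Cao \cite{cao}. It is natural to ask next what these asymptotics say about the Laplacian and the geodesics of $\calM$.

The semiflat metric is flat on the torus fibers of $\pi$. Its Laplacian therefore splits into Fourier modes, labelled by a lattice of \emph{charges} $\gamma$. On the mode $\gamma$ it is the Schr\"odinger operator $\Delta_\sK+|\gamma|^2$, where $|\gamma|$ is a Hodge norm. This potential is homogeneous of degree zero. For the product of a cone and a flat torus every charge gives a scattering channel. For a general potential of degree zero there is a channel at each nondegenerate local minimum, cf.\ \cite{her,hs,hmv}. One might thus expect infinitely many channels on $\calM$. We show that over the generic directions there is exactly one.

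The meaning of `generic' is explicit. The base carries the Donagi--Markman cubic form \cite{dm}, which descends to the quotient of $T_u\calB'$ by the Euler direction. Let $\calB''\subset\calB'$ be the set where this quotient cubic is nonsingular. We prove in \S3 that $\calB'\setminus\calB''$ is a proper analytic subset, and that it is empty if $n=g_X=2$.

Let $\Delta\ge0$ be the Friedrichs Laplacian of $g_{L^2}$, and write $\psi(t)=e^{-it\Delta/2}\psi$. We say that $\psi\in L^2(\calM)$ \emph{escapes through generic directions} if there are a compact set $K\subset\calB''$ and a $\delta>0$ such that
\begin{equation}\label{escape}
\|\psi(t)\|_{L^2(\calM\setminus\pi^{-1}(tK))}=\calO(t^{-\delta}),\qquad t\to\infty .
\end{equation}
For a function $f$ on $\calB'$ put
\[
\psi_f(t)=c_0\,t^{-k}e^{ir^2/2t}f(\pi/t),
\]
where $c_0^{-2}$ is the volume of a fiber. This function is constant along the fibers.

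\begin{theorem}\label{main}
There is a unique linear isometry $W:L^2(\calB',g_\sK)\to L^2(\calM)$ such that $\|e^{-it\Delta/2}Wf-\psi_f(t)\|\to0$ as $t\to\infty$ whenever $f$ has compact support. It has the following properties.
\begin{itemize}
\item[(i)] $\Delta W=Wr^2$. In particular the absolutely continuous spectrum of $\Delta$ is $[0,\infty)$, with infinite multiplicity.
\item[(ii)] The range of $W$ is the closure of the set of all states which escape through generic directions.
\end{itemize}
\end{theorem}

The existence of $W$ is easy, and the substance of the theorem is (ii). Classically the charge is a continuous variable, so neutral trajectories are exceptional. The same mechanism then has a quite different outcome.

\begin{theorem}\label{geodesics}
Consider the geodesics $c:[0,\infty)\to\calM$ of $g_{L^2}$ along which $r\to\infty$ and the direction $\pi(c)/r$ converges to a point of $\calB''$. Their initial vectors form a set of Liouville measure zero.
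\end{theorem}

So although $\calB''$ contains almost every direction at infinity, almost no geodesic settles down in one of these directions.

\begin{remark}
These results fall short of a complete scattering theory for $\calM$. We do not describe states or geodesics which approach $\calB\setminus\calB''$. We do not exclude singular continuous spectrum, and we do not know whether the rate in \eqref{escape} can be replaced by $o(1)$.
\end{remark}

The proofs rest on the following picture. After rescaling by time, a particle of charge $\gamma$ moves on $\calB'$ with friction in the potential $\frac12|\gamma|^2$, so it can come to rest only at a critical point. Over $\calB''$ the critical points are the attractor points, familiar from the theory of extremal black holes \cite{fks}. The Hessian vanishes identically there. Hence the theorems of Herbst and Skibsted \cite{hs} and of Hassell, Melrose and Vasy \cite{hmv}, which exclude states at nondegenerate saddles, do not apply. What we use instead is that special geometry makes the potential harmonic up to an error no larger than its gradient. The damped flow then loses only a bounded factor of volume along a converging orbit, and so the basin of an attractor is a null set. A WKB argument carries this over to the Schr\"odinger equation.

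Several tools are borrowed. The idea that singular points of the cubic at a general point produce lines is due to Landsberg and Manivel \cite{lm}. Our use of the maximum principle in \S3 is in the spirit of Lu's theorem on complete special K\"ahler manifolds \cite{lu}. Lemma~\ref{trap} is the argument of Haraux and Jendoubi \cite{hj}, and \S5.2 adapts methods of long range scattering theory \cite{dg}. Our only input on the asymptotics of the Hitchin metric is Mochizuki's estimate.

We collect the background in the next section. The cubic form is treated in \S3 and the attractor points in \S4. In \S5 we solve a model problem on a closed manifold. Theorem~\ref{geodesics} is proved in \S6, and Theorem~\ref{main} in the last two sections.

\section{Preliminaries on the Hitchin system}

\subsection{The special K\"ahler metric}
The Hitchin base is $\calB=\bigoplus_{j=2}^nH^0(K_X^j)$, and $\C^\times$ acts on the $j$th summand with weight $j$. Thus $k=(n^2-1)(g_X-1)\geq 3$. The spectral curve $\Sigma_u\subset T^*X$ of $u=(u_j)$ is the zero set of $P(\lambda)=\lambda^n+\sum u_j\lambda^{n-j}$, where $\lambda$ is the tautological form. We recall some standard facts \cite{freed,bh,msww}.

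The trace-free parts $\calH_u\subset H^1(\Sigma_u;\R)$ form a flat symplectic bundle of rank $2k$ over $\calB'$, with a polarized Hodge structure of weight one. The section $Z(u)=[\lambda]$ of $\calH\otimes\C$ satisfies $Z(cu)=cZ(u)$, and $dZ$ maps $T_u\calB'$ isomorphically onto $\calH_u^{1,0}$. In a flat symplectic basis $Z=(z,\del\calF(z))$, where $z=(z_1,\dots,z_k)$ are local holomorphic coordinates and $\calF$ is homogeneous of degree $2$. Put
\[
\tau=\del^2\calF,\qquad Y=\Im\tau>0,\qquad C=\del^3\calF .
\]
With a suitable normalization of the symplectic form, $g_\sK(e,e)=\bar e^{\,T}Ye$. This is a cone metric with $r^2=\bar z^TYz$. The function $r^2$ is a constant multiple of $\int_{\Sigma_u}|\lambda|^2$, so it extends continuously to $\calB$ and is positive away from $0$.

The Euler field $E$ has components $z$, and $C(E,\cdot,\cdot)=0$ by homogeneity. Our set of generic points is
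\[
\calB''=\{u\in\calB':\ C(v,v,\cdot)=0\ \text{only if}\ v\in\C E\}.
\]
It is $\C^\times$-invariant. Its complement in $\calB'$ is the zero set of the discriminant of the induced cubic on $T\calB'/\C E$.

\subsection{The semiflat metric}
Over a simply connected open set $\Omega\subset\calB'$, the Gau\ss--Manin connection gives $\pi^{-1}(\Omega)=\Omega\times T$, with $T$ a real torus, and
\[
g_\sfl=g_\sK+g_u .
\]
Here $g_u$ is a fixed multiple of the Hodge metric on $T$. Its volume form does not depend on $u$, and $g_{cu}=g_u$.

A \emph{charge} $\gamma$ is a constant covector on $T$. Using the symplectic form we regard it as a flat section of $\calH$. Write $\gamma=2\Re dZ(v)$, where $v=v(z)\in\C^k$. We scale the identification so that
\begin{equation}\label{potential}
U:=\tfrac12|\gamma|_{g_u}^2=\bar v^TYv .
\end{equation}
Geodesics of $g_\sfl$ have constant charge, and they project to trajectories in the potential $U$. On the Fourier mode of a lattice charge, $\frac12\Delta_\sfl$ acts as $\frac12\Delta_\sK+U$.

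By a \emph{sheet} we mean a leaf of the flat connection on $\calH\setminus0$ over $\calB''$. A sheet is a covering of $\calB''$ on which $U$ is single-valued. The $\C^\times$ action lifts to each sheet and preserves $U$. The nonzero lattice charges over $\calB''$ form a countable union of sheets, which we call $\calG$. Over a compact subset of $\calB''$, the sublevel sets of $U$ in $\calG$ are compact.

A \emph{sector} is a set $\pi^{-1}\{u: r\ge1,\ u/r\in L\}$, where $L\subset\calB'\cap\{r=1\}$ is compact. The semiflat metric has bounded geometry on each sector.

\begin{proposition}\label{compare}
On each sector there is a $\beta>0$ such that $g_{L^2}-g_\sfl$ and its first two covariant derivatives are $\calO(e^{-\beta r})$. Moreover, $g_{L^2}$ has bounded geometry there.
\end{proposition}

\begin{proof}
The bound without derivatives is \cite[Theorem 1.1]{mo}, restricted to trace-free Higgs fields with fixed determinant bundle. Both metrics are K\"ahler for the same complex structure, and $g_{L^2}$ is Ricci-flat. The sector is covered by holomorphic charts of a fixed size in which $g_\sfl$ is uniformly equivalent to the Euclidean metric, with all derivatives bounded. A Ricci-flat K\"ahler metric on a ball which is uniformly equivalent to the Euclidean metric has uniform interior bounds on all derivatives, see \cite{ht}. Interpolation finishes the proof, after decreasing $\beta$.
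\end{proof}

\subsection{Rescaling by time}
Let $x$ denote a point of the base, and set
\[
y=x/t,\qquad s=\log t,\qquad h=1/t=e^{-s}.
\]
A dot will denote the covariant derivative in $s$. The real Euler field of a cone has covariant derivative equal to the identity, and $U$ has degree zero. Newton's equation for $x(t)$ therefore becomes
\begin{equation}\label{damped}
\ddot y+\dot y+\nabla U(y)=0 .
\end{equation}
Similarly, the substitution
\begin{equation}\label{lens}
\varphi(t,x)=t^{-k}e^{ir(x)^2/2t}\,b(s,x/t)
\end{equation}
is unitary. It turns $i\del_t\varphi=(\frac12\Delta_\sK+U)\varphi$ into
\begin{equation}\label{rescaled}
i\del_sb=\tfrac h2\Delta b+h^{-1}Ub .
\end{equation}
In equations of this form, $\Delta$ is the nonnegative Laplacian in the variable $y$.

\section{The cubic form at a generic point}

\begin{proposition}\label{generic}
The set $\calB'\setminus\calB''$ is a proper analytic subset of $\calB'$. It is empty if $n=g_X=2$.
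\end{proposition}

Choose a nonzero weighted homogeneous polynomial $D$ on $\calB$, of degree $d$, which vanishes whenever $\Sigma_u$ is singular or is not simply ramified over $X$. Put $\calB^\circ=\{D\ne0\}$.

\subsection{The kernel of the cubic}
A tangent vector $b=(b_j)$ to $\calB$ determines the polynomial $b(\lambda)=\sum b_j\lambda^{n-j}$, and $dZ(b)$ is the holomorphic form $w=-b(\lambda)/P'(\lambda)$. Suppose that $\Sigma_u$ is smooth and simply ramified, with ramification divisor $R=\{P=P'=0\}$. Write $\lambda=\eta\,d\xi$ in local coordinates. By \cite{bal,bh}, up to a nonzero constant,
\begin{equation}\label{residue}
C(b^1,b^2,b^3)=\sum_{p\in R}\Res_p\frac{w^1w^2w^3}{d\xi\,d\eta}=\sum_{p\in R}c_p\,b^1(p)b^2(p)b^3(p),
\end{equation}
where each $c_p\neq0$.

Suppose first that $n=g_X=2$. All quadratic differentials are then invariant under the hyperelliptic involution. The four simple zeroes of $u\in\calB'$ form two conjugate pairs, represented by $p_1$ and $p_2$, and conjugate points contribute equally to \eqref{residue}. Evaluation at $p_1,p_2$ identifies $T_u\calB'/\C E$ with $\C^2$. The cubic becomes $2c_{p_1}b(p_1)^3+2c_{p_2}b(p_2)^3$, which is nonsingular. Hence $\calB''=\calB'$. We exclude this case for the rest of the section.

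\begin{lemma}\label{kernel}
If $u\in\calB^\circ$ and $C(b,\cdot,\cdot)=0$, then $b\in\C E$.
\end{lemma}

\begin{proof}
Let $\Sigma'\subset T^*X$ be the curve $P'=0$. The direct image of its structure sheaf is $\bigoplus_{i=0}^{n-2}K_X^{-i}$. Hence, omitting pullbacks from the notation,
\[
H^0(\Sigma',K_X^m)=\bigoplus_{i=0}^{n-2}H^0(K_X^{m-i})\lambda^i .
\]
In particular $T_u\calB=H^0(\Sigma',K_X^n)$, $H^0(\Sigma',\calO)=\C$, and likewise $H^1(\Sigma',K_X^n)=0$. The scheme $R$ is the divisor of $P$ on $\Sigma'$. It follows that $H^0(\Sigma',K_X^{2n})$ surjects onto $H^0(R,K_X^{2n})$. It also follows that the tangent vectors which vanish on $R$ form a single line.

By a theorem of Mumford \cite[Theorem 6]{mu}, the map $H^0(L_1)\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is onto if $\deg L_1\ge2g_X+1$ and $\deg L_2\ge2g_X$. This applies to $L_1=K_X^n$ and $L_2=K_X^j$, $j\geq2$. Thus the products $b^2(\lambda)b^3(\lambda)$ span $H^0(\Sigma',K_X^{2n})$. By \eqref{residue}, every element of the kernel of $C$ vanishes on $R$. So the kernel has dimension at most one, and it contains $E$.
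\end{proof}

\subsection{Proof of Proposition~\ref{generic}}
Suppose that $\calB''$ is empty. The singular points of the cubics form an analytic subset of $\mathbb P(T\calB'/\C E)$ which maps properly onto $\calB'$. Some component is then a submersion at a general point. So on an open subset of $\calB^\circ$ there is a holomorphic vector field $v(z)$, nowhere in $\C E$, with $C(v,v,\cdot)=0$.

We claim that $\del^{m+1}\calF(v^m,\cdot)=0$ for all $m\ge2$. Assume this for some $m$. Then $\del^{m+1}\calF(v^{m+1})\equiv0$, and differentiating in a direction $e$ gives
\[
\del^{m+2}\calF(v^{m+1},e)+(m+1)\,\del^{m+1}\calF(v^m,\del_ev)=0 .
\]
The second term vanishes, which proves the claim for $m+1$. By Taylor's formula,
\begin{equation}\label{line}
\del\calF(z+\zeta v(z))=\del\calF(z)+\zeta\,\tau(z)v(z)
\end{equation}
for small $\zeta\in\C$. Thus the image of $Z$ contains a piece of a line through each of these points.

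Fix such a point $z_0$. Put $v_0=v(z_0)$, $N=\del v(z_0)$ and $M=C(v_0,\cdot,\cdot)$. Differentiating \eqref{line} in $z$ yields
\[
\tau(z_0+\zeta v_0)=\tau(z_0)+\zeta M(I+\zeta N)^{-1}.
\]
By Lemma~\ref{kernel}, $M\ne0$. Choose a real vector $a$ with $a^TMa\ne0$. Then $a^T\tau(z_0+\zeta v_0)a$ is a nonconstant rational function of $\zeta$. Its imaginary part is therefore negative on a neighborhood of some $\zeta_1\in\C$. We show that this contradicts $Y>0$.

On the universal cover of $\calB^\circ$, the map $Z$ is a holomorphic immersion into a fixed vector space, and $\tau$ is globally defined. Let $\calL$ be the irreducible component of the preimage of our line which contains the given piece. It is a closed smooth curve, on which $\zeta$ is everywhere a local coordinate. Since $Y>0$ on $\calL$, the image $\zeta(\calL)$ omits a neighborhood of $\zeta_1$. Hence $\phi=|\zeta-\zeta_1|^{-2}$ is bounded on $\calL$.

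Since $r^2=\Im(\bar z^T\del\calF)$, on $\calL$ we have
\[
r^2=\overline{(z_0+\zeta v_0)}^{\,T}Y(z_0)(z_0+\zeta v_0).
\]
This is comparable to $1+|\zeta|^2$, because $z_0$ and $v_0$ are independent. In the same way, $g_\sK$ restricts to a constant multiple of $|d\zeta|^2$. The function $G=\log(|D|/r^d)$ is bounded above by homogeneity, and $\del_\zeta\del_{\bar\zeta}G$ is bounded below on $\calL$.

Let $\Phi=\phi+\epsilon G$ and $m_\epsilon=\sup_\calL\Phi$. There is a $c>0$ such that, for all small $\epsilon>0$, we have $\phi\ge c$ on the set $\calL_\epsilon=\{\Phi\ge m_\epsilon-c\}$. Thus $|\zeta|$ is bounded on $\calL_\epsilon$ independently of $\epsilon$. Fix $\epsilon$ so small that $\del_\zeta\del_{\bar\zeta}\Phi\ge c'>0$ at all points of $\calL$ within $\zeta$-distance $1$ of $\calL_\epsilon$.

On $\calL_\epsilon$ the function $G$ is bounded below. So $\calL_\epsilon$ lies over a compact subset of $\calB^\circ$, and each of its points has a special coordinate ball of a fixed size. Within that ball the line stays in the image of $Z$, by analytic continuation. Hence there is a $\rho\in(0,1)$ such that every $p\in\calL_\epsilon$ is the center of a $\zeta$-disk of radius $\rho$ in $\calL$. Averaging over its boundary gives $m_\epsilon\ge\Phi(p)+c'\rho^2$. This is impossible when $\Phi(p)$ is close to $m_\epsilon$. \qed

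\section{Attractor points}

We isolate the properties of the potential which are needed later.

\begin{definition}\label{admissible}
Let $U$ be a smooth function on a Riemannian manifold. A compact set $K$ is \emph{admissible} for $U$ if some neighborhood of $K$ contains a closed submanifold $\calA$ of positive codimension such that, with $\varrho=\operatorname{dist}(\cdot,\calA)$,
\begin{equation}\label{adm}
c_1\varrho^2\le|\nabla U|\le c_2\varrho^2,\qquad|\Delta U|\le c_2\varrho^2
\end{equation}
near $K$, for some constants $c_1,c_2>0$.
\end{definition}

These bounds imply that $U$ is locally constant on $\calA$, that $\nabla^2U=\calO(\varrho)$, and that $U-U|_\calA=\calO(\varrho^3)$.

\begin{proposition}\label{attractors}
On any sheet, the critical set of $U$ is $\{v\in\C E\}$. It is a locally finite union of $\C^\times$ orbits, and \eqref{adm} holds near each compact subset of such an orbit.
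\end{proposition}

We call these orbits \emph{attractors}.

\begin{proof}
Since $\gamma$ is flat, $\Re v$ and $\Re(\tau v)$ are constant. Differentiating in a direction $e$ gives
\begin{equation}\label{dv}
\del_ev=iY^{-1}\Re C(v,e,\cdot).
\end{equation}
Write $A=C(e,\cdot,\cdot)$. By \eqref{potential} and \eqref{dv},
\[
dU(e)=\bar v^T(\Im A)v+2\Re\bigl(i\,\bar v^T\Re(Av)\bigr)=\Im C(v,v,e).
\]
So $U$ is critical exactly where $C(v,v,\cdot)=0$. Over $\calB''$ this means $v\in\C E$. Differentiating once more in the coordinates $z$,
\[
D^2U(e,e)=\Im\del^4\calF(v,v,e,e)+2\,|\Re C(v,e,\cdot)|^2_{Y^{-1}} .
\]
Consequently
\begin{equation}\label{levi}
D^2U(e,e)+D^2U(ie,ie)=2\,|C(v,e,\cdot)|^2_{Y^{-1}} .
\end{equation}
The metric is K\"ahler, so $\Delta U$ is a multiple of the trace of the left side.

Let $z_0$ be a critical point, with $v(z_0)=az_0$. Here $a\neq0$ because $\gamma\ne0$. The whole orbit of $z_0$ is critical. By \eqref{dv}, $dv=0$ at $z_0$, so
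\[
v(z)=az-a(z-z_0)+\calO(|z-z_0|^2).
\]
Take $z_0$ to be the point of the orbit nearest to $z$. Then the class of $v$ in $T_z\calB'/\C E$ has norm comparable to the distance $\varrho$ from $z$ to the orbit. The cubic on this quotient is nonsingular, so $|C(v,v,\cdot)|$ is comparable to $\varrho^2$. Also $|C(v,\cdot,\cdot)|=\calO(\varrho)$. Together with \eqref{levi} this gives \eqref{adm}, and it shows that there are no other critical points near the orbit.
\end{proof}

\begin{remark}
Over $\calB'\setminus\calB''$ there may be further critical points. By \eqref{levi}, the Hessian at any critical point is trace-free on the complex line $\C v$, so none of them is a nondegenerate minimum. Identities of this kind are known in the study of supersymmetry breaking \cite{js}.
\end{remark}

Since the Hessian vanishes on an attractor, the potential can be localized there with small $\mathcal C^2$ norm.

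\begin{lemma}\label{localize}
Let $\calA$ be an attractor and $0<r_1<r_2$. There is a closed Riemannian manifold $\mathcal Y$ which contains isometrically a neighborhood of $\calA\cap\{r_1\le r\le r_2\}$ in the sheet. For small $\rho>0$ there are functions $U_\rho\in \mathcal C^\infty(\mathcal Y)$ such that $\|U_\rho\|_{\mathcal C^2}=\calO(\rho)$, and $U_\rho=U-U|_\calA$ near
\[
K_\rho=\{\varrho\le\rho/2,\ r_1\le r\le r_2\}.
\]
In particular, $K_\rho$ is admissible for $U_\rho$.
\end{lemma}

\begin{proof}
The set $\calA\cap\{r_1\le r\le r_2\}$ is compact. Let $\mathcal Y$ be the double of a compact neighborhood of it with smooth boundary, and extend the metric from a slightly smaller neighborhood. Fix a cutoff $\kappa$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Fix also a cutoff $\tilde\kappa(r)$ which equals $1$ near $[r_1,r_2]$ and is supported in a slightly larger interval. Set $U_\rho=\kappa(\varrho/\rho)\tilde\kappa(r)(U-U|_\calA)$. The $\mathcal C^2$ bound holds because $\nabla^j(U-U|_\calA)=\calO(\varrho^{3-j})$ for $j\le2$.
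\end{proof}

\section{The model problem}

\subsection{The damped flow}

\begin{lemma}\label{trap}
Let $y(s)$, $s\ge0$, be a solution of \eqref{damped} with relatively compact image in a Riemannian manifold. Then $|\dot y|$ and $|\nabla U(y)|$ are square integrable and tend to $0$. Suppose also that $y(s)$ has a limit point $y_0$ near which \eqref{adm} holds. Then $y(s)\to y_0$, and $\varrho(y(s))^2$ is integrable.
\end{lemma}

\begin{proof}
The velocity is bounded. For small $\epsilon>0$, the function
\[
\calE=\tfrac12|\dot y|^2+U(y)+\epsilon\langle\nabla U(y),\dot y\rangle
\]
satisfies $\dot\calE\le-c\,m^2$, where $m=|\dot y|+|\nabla U(y)|$. Hence $m\in L^2$. Since $m$ is uniformly continuous, $m\to0$.

In particular $y_0$ is a critical point. Normalize $U(y_0)=0$. Then $\calE$ decreases to $0$. While $y(s)$ is near $y_0$ we have $|U|\le C\varrho^3\le C|\nabla U|^{3/2}$, so $\calE\le Cm^{3/2}$ for large $s$. Unless the solution is constant, this gives
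\[
-\frac{d}{ds}\calE^{1/3}\ge c\,m .
\]
Start at a time when $y(s)$ is very close to $y_0$ and $\calE$ is very small. The inequality bounds the length of the orbit until it leaves the neighborhood of $y_0$, so it never leaves. Thus $m\in L^1$, and both assertions follow.
\end{proof}

\begin{proposition}\label{slow}
For each closed Riemannian manifold $\mathcal Y$ there is an $\epsilon\in(0,\frac1{12})$ with the following property. Let $U$ and $S_0$ be smooth functions with $\mathcal C^2$ norms at most $\epsilon$. Then
\begin{equation}\label{hj}
\del_sS+S+\tfrac12|\nabla S|^2+U=0,\qquad S(0,\cdot)=S_0,
\end{equation}
has a smooth solution for all $s\ge0$, with $|\nabla^2S|\le3\epsilon$ and $\nabla^3S$ bounded. The flow $\phi_s$ of $\nabla S$ consists of diffeomorphisms, and its orbits solve \eqref{damped}. If $K$ is admissible for $U$, then for almost every $y$ we have $\phi_s(y)\notin K$ for all large $s$.
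\end{proposition}

\begin{proof}
The characteristics of \eqref{hj} are the solutions of \eqref{damped} with initial velocity $\nabla S_0$. They satisfy $|\dot y|\le\epsilon$. As long as $S$ exists, its Hessian $A$ obeys
\begin{equation}\label{riccati}
\dot A+A+A^2+\calK=0,\qquad\calK=\nabla^2U+R(\cdot,\dot y)\dot y,
\end{equation}
along each characteristic. For small $\epsilon$ we have $|\calK|\le2\epsilon$, so the operator norm of $A$ never exceeds $3\epsilon$. Hence the characteristics do not focus. Each $\phi_s$ is a local diffeomorphism homotopic to the identity, and so is a diffeomorphism. Thus $S$ exists for all $s\ge0$. Differentiating \eqref{riccati} in space shows that $\nabla A$ solves a linear equation along characteristics, with damping $1-\calO(\epsilon)$ and bounded source. So $\nabla^3S$ is bounded.

Suppose that $\phi_s(y)\in K$ for arbitrarily large $s$. By Lemma~\ref{trap}, this orbit converges to a point of $\calA\cap K$, and $\varrho^2+|\dot y|^2$ is integrable along it. By \eqref{adm}, both $|\calK|^2$ and $|\tr\calK|$ are then integrable. Since
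\[
\frac{d}{ds}|A|\le-\tfrac12|A|+|\calK|,
\]
$|A|^2$ is integrable too. Taking the trace of \eqref{riccati}, we find that
\[
\log\operatorname{Jac}\phi_s(y)=\int_0^s\tr A=\tr A(0)-\tr A(s)-\int_0^s(\tr A^2+\tr\calK)
\]
is bounded in $s$.

Let $F_j$ be the set of such points $y$ for which the Jacobian stays above $1/j$. For any neighborhood $\mathcal N$ of $\calA\cap K$, injectivity of $\phi_s$ gives
\[
\vol\{y\in F_j:\phi_s(y)\in\mathcal N\}\le j\vol\mathcal N .
\]
As $s\to\infty$ the left side tends to $\vol F_j$. Since $\calA$ is a null set, so is each $F_j$.
\end{proof}

\subsection{The Schr\"odinger equation}
We include an absorbing term, which will be used to control the errors made by cutting off.

\begin{proposition}\label{decay}
Let $\mathcal Y$, $U$ and $K$ be as in Proposition~\ref{slow}, with $K$ admissible, and let $\omega\ge0$ be a smooth function on $\mathcal Y$. Then every smooth solution of
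\begin{equation}\label{model}
i\del_sa=\tfrac h2\Delta a+h^{-1}Ua-i\omega a,\qquad s\ge s_0,
\end{equation}
satisfies $\|a(s)\|_{L^2(K)}\to0$ as $s\to\infty$.
\end{proposition}

\begin{proof}
Let $S$ solve \eqref{hj} with $S=0$ at time $s_0$, and write $a=e^{iS/h}\alpha$. Then
\begin{equation}\label{transport}
\del_s\alpha+\nabla S\cdot\nabla\alpha-\tfrac12(\Delta S)\alpha+\omega\alpha=-\tfrac{ih}2\Delta\alpha .
\end{equation}
The norm $\|\alpha\|$ does not increase. Pair \eqref{transport} with $\Delta\alpha$ and take real parts. The right side drops out, and the bounds on $\nabla^2S$ and $\nabla^3S$ give
\[
\tfrac12\frac{d}{ds}\|\nabla\alpha\|^2\le3\epsilon\|\nabla\alpha\|^2+C\|\alpha\|\,\|\nabla\alpha\| .
\]
Hence $\|\alpha(s)\|_{H^1}\le Ce^{3\epsilon s}$.

Let $\calV(s,\sigma)$ be the solution operator of \eqref{transport} with the right side replaced by $0$. It transports half-densities by the flow and multiplies them by a factor in $(0,1]$. So it is a contraction on $L^2$. For $0\le s-\sigma\le1$ it is uniformly bounded on $H^1$ and on $H^{-1}$. For such times consider
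\[
\alpha(s)-\calV(s,\sigma)\alpha(\sigma).
\]
Its $H^1$ norm is $\calO(e^{3\epsilon\sigma})$. By Duhamel's formula, its $H^{-1}$ norm is $\calO(e^{(3\epsilon-1)\sigma})$. By interpolation, its $L^2$ norm is $\calO(e^{-\sigma/4})$. Summing over unit steps, we obtain
\[
\|\alpha(s)-\calV(s,\sigma)\alpha(\sigma)\|\le Ce^{-\sigma/4}\qquad\text{for all }s\ge\sigma .
\]

On the other hand,
\[
\|\calV(s,\sigma)\alpha(\sigma)\|_{L^2(K)}^2\le\int_{\mathcal Y}\mathbf 1_K\bigl(\phi_s\phi_\sigma^{-1}(y)\bigr)\,|\alpha(\sigma,y)|^2\,dy .
\]
For fixed $\sigma$ this tends to $0$ as $s\to\infty$, by Proposition~\ref{slow} and dominated convergence. Now let $\sigma\to\infty$.
\end{proof}

\section{Asymptotics of geodesics}

In this section we prove Theorem~\ref{geodesics}. We work on $T^*\calM$ and allow all speeds. The geodesic flows of $g_{L^2}$ and of $g_\sfl$ both preserve the Liouville measure. By taking a countable union and shifting time, we may assume that the speed is bounded and that the geodesics remain far out in a fixed sector. We may also assume that this sector lies over a simply connected open cone $\Omega\subset\calB''$.

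\subsection{Slow escape}
The function $r$ is convex on the cone, and $g_u$ is dilation invariant. Thus the Hessian of $r$ for $g_\sfl$ is nonnegative. By Proposition~\ref{compare}, along our geodesics
\[
\frac{d^2r}{dt^2}\ge-Ce^{-\beta r}.
\]
Hence $I=\frac12(dr/dt)^2-C\beta^{-1}e^{-\beta r}$ is nondecreasing while $dr/dt\ge0$. If $dr/dt$ and $I$ are ever both positive, then they remain so, and $r$ grows linearly. Otherwise
\begin{equation}\label{crawl}
dr/dt\le C'e^{-\beta r/2}\qquad\text{for all }t .
\end{equation}

The geodesics which satisfy \eqref{crawl} and have $r\to\infty$ form a null set. Indeed, each of them visits a compact set $Q\subset T^*\calM$ at only finitely many integer times. It therefore suffices to consider the set $F\subset Q$ of those which never return to $Q$ at a positive integer time. The images of $F$ at the times $0,1,2,\ldots$ are disjoint. For large $R$, each orbit from $F$ lies in the slab $R\le r\le R+1$ at no fewer than $ce^{\beta R/2}$ integer times. The part of phase space in question has volume $\calO(R^{2k-1})$ in this slab. So $e^{\beta R/2}\vol F=\calO(R^{2k-1})$, and $\vol F=0$.

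\subsection{Linear escape}
It remains to treat geodesics for which $y(t)=\pi(c(t))/t$ stays in a compact set $K\subset\Omega$ for all $t\geq t_0$. We may take $t_0$ as large as we like. Let $F$ be the set of their initial data at time $t_0$, and let $K'\subset\Omega$ be a compact neighborhood of $K$.

For the semiflat flow, the variables $(y,\dot y,\gamma)$ obey an autonomous system in $s$, namely \eqref{damped} and $\dot\gamma=0$. By Proposition~\ref{compare}, the true geodesics obey the same system up to an error $\calO(e^{-ct})$. Follow a true geodesic from time $t_0$ to time $t_1$, and then follow the semiflat flow backwards to $t_0$. By Gronwall's inequality, the two trajectories differ at time $t$ by at most
\[
C\int_t^{t_1}(t'/t)^Le^{-ct'}\,dt',
\]
where $L$ is a Lipschitz constant for the system. If $t_0$ is large, the semiflat trajectory therefore stays over $K'$.

We have thus mapped $F$, injectively and preserving volume, into the compact set $F_{t_1}$ of semiflat initial data of bounded speed whose trajectory has $y(t)\in K'$ for $t_0\le t\le t_1$. These sets decrease with $t_1$, so
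\[
\vol F\le\vol\bigcap_{t_1}F_{t_1}.
\]
By Fubini's theorem it suffices to prove the following: for each fixed $\gamma\ne0$, the solutions of \eqref{damped} which stay in $K'$ form a null set.

By Proposition~\ref{attractors} and Lemma~\ref{trap}, such a solution converges to a point $y_0$ of an attractor, with $\dot y\to0$. Apply Lemma~\ref{localize} with $r_1<r(y_0)<r_2$, and with $\rho$ so small that Proposition~\ref{slow} applies to $U_\rho$. Choose functions $\ell_j$ on $\mathcal Y$ which form a coordinate system near $y_0$. For small $a\in\R^{2k}$, the graphs of the gradients of $S_0=\sum a_j\ell_j$ foliate a neighborhood of $(y_0,0)$ in $T\mathcal Y$. By Proposition~\ref{slow}, almost every orbit starting on each graph eventually leaves $K_\rho$. Hence the orbits which start in this neighborhood and stay in $K_\rho$ form a null set. Countably many such neighborhoods suffice, and every solution under consideration belongs to one of these null sets from some integer time on. This proves Theorem~\ref{geodesics}. \qed

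\section{The wave operator}

Let $f\in \mathcal C_c^\infty(\calB')$. On functions which are constant along the fibers, $\Delta_\sfl$ acts as $\Delta_\sK$. By \eqref{lens} and Proposition~\ref{compare},
\[
\|(i\del_t-\tfrac12\Delta)\psi_f(t)\|=\calO(t^{-2}),\qquad\|\psi_f(t)\|\to\|f\| .
\]
Therefore $Wf=\lim_{t\to\infty}e^{it\Delta/2}\psi_f(t)$ exists, $\|Wf\|=\|f\|$, and
\begin{equation}\label{cook}
\|e^{-it\Delta/2}Wf-\psi_f(t)\|=\calO(t^{-1}).
\end{equation}
So $W$ extends to an isometry. By approximation, the left side of \eqref{cook} tends to $0$ for every compactly supported $f\in L^2$. This property determines $W$.

For fixed $\sigma\in\R$, expanding the phase gives $\|\psi_f(t+\sigma)-\psi_{f_\sigma}(t)\|\to0$, where $f_\sigma=e^{-i\sigma r^2/2}f$. Hence $e^{-i\sigma\Delta/2}W=We^{-i\sigma r^2/2}$. Multiplication by $r^2$ on the cone has absolutely continuous spectrum $[0,\infty)$, of infinite multiplicity. This proves part (i) of Theorem~\ref{main}.

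If $f\in \mathcal C_c^\infty(\calB'')$, then $Wf$ escapes through generic directions, by \eqref{cook}. Such functions $f$ are dense in $L^2(\calB')$ by Proposition~\ref{generic}. This proves one inclusion in (ii).

\section{Proof of Theorem \ref{main}}

Let $\psi$ satisfy \eqref{escape}. We must show that $\psi$ lies in the range of $W$.

\subsection{Reduction to the semiflat equation}
Let $\theta\in \mathcal C_c^\infty(\R)$. Then $\theta(\Delta)\psi(t)$ is an average of the functions $\psi(t+\sigma)$ against a Schwartz function of $\sigma$. The part $|\sigma|\ge\sqrt t$ is $\calO(t^{-\infty})$. So $\theta(\Delta)\psi$ satisfies \eqref{escape} with a slightly larger $K$. The range of $W$ is closed, so we may assume that $\psi$ has bounded spectral support. By elliptic regularity and Proposition~\ref{compare}, the $H^2$ norm of $\psi(t)$ on any sector is then bounded in $t$.

Choose $\chi\in \mathcal C_c^\infty(\calB'')$ equal to $1$ near $K$, and put $\varphi(t)=\chi(\pi/t)\psi(t)$. Then $\|\psi(t)-\varphi(t)\|\to0$. By \eqref{escape} and interpolation, the $H^1$ norm of $\psi(t)$ on the support of $\nabla(\chi(\pi/t))$ is $\calO(t^{-\delta/2})$. The derivatives of this cutoff are $\calO(t^{-1})$. Together with Proposition~\ref{compare}, this gives
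\[
\|(i\del_t-\tfrac12\Delta_\sfl)\varphi\|=\calO(t^{-1-\delta/2}).
\]

Expand $\varphi$ in Fourier series along the fibers and make the substitution \eqref{lens}. The zero mode gives a function $b_0(s)$ on $\calB''$. The other modes together give a single function $b(s)$ on $\calG$. Both are supported over $\supp\chi$, and
\begin{equation}\label{modes}
i\del_sb_0=\tfrac h2\Delta b_0+e_0,\qquad i\del_sb=h^{-1}Hb+e,\qquad H=\tfrac12h^2\Delta+U,
\end{equation}
where $\|e_0\|+\|e\|=\calO(h^{\delta/2})$. The norm $\|Hb\|$ is controlled by the $H^2$ norm of $e^{-ir^2/2t}\varphi$, and so it is bounded.

Embed a neighborhood of $\supp\chi$ in a closed manifold. There the derivative of $e^{-ih\Delta/2}b_0(s)$ has norm $\|e_0\|$, which is integrable, and $e^{-ih\Delta/2}$ tends strongly to the identity. So $b_0(s)$ converges in $L^2$ to a compactly supported function $f$. If we show that
\begin{equation}\label{goal}
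\|b(s)\|\to0,
\end{equation}
then $\|\psi(t)-\psi_f(t)\|\to0$, and hence $\psi=Wf$.

\subsection{Estimates away from the attractors}

\begin{lemma}\label{smoothing}
For every compact set $Q\subset\calG$ which is disjoint from the attractors,
\[
\int^\infty\bigl(\|h\nabla b\|^2+\|b\|^2_{L^2(Q)}\bigr)\,ds<\infty .
\]
\end{lemma}

\begin{proof}
Since $\del_sH=-h^2\Delta$, equation \eqref{modes} gives
\[
\frac{d}{ds}\langle Hb,b\rangle=-\|h\nabla b\|^2+\calO(h^{\delta/2}).
\]
As $H\ge0$, the first term in the lemma is integrable.

Now let $V=\vartheta\nabla U$, where $0\le\vartheta\le1$ is smooth, has compact support, and equals $1$ on $Q$. Put
\[
B=-ih\bigl(V\cdot\nabla+\tfrac12\operatorname{div}V\bigr).
\]
The quantity $J=\langle Bb,b\rangle$ is bounded. We have $\del_sB=-B$ and $\frac ih[U,B]=-\vartheta|\nabla U|^2$. The quadratic form of $\frac ih[\frac12h^2\Delta,B]$ is bounded by $C\|h\nabla b\|^2+Ch^2\|b\|^2$. Therefore
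\[
\int\vartheta|\nabla U|^2|b|^2\le-\dot J+|J|+C\|h\nabla b\|^2+Ce^{-cs}.
\]
Moreover
\[
|J|\le\|h\nabla b\|\,\||V|b\|\le\tfrac12\|h\nabla b\|^2+\tfrac12\int\vartheta|\nabla U|^2|b|^2 .
\]
We absorb the last term and integrate in $s$. Since $|\nabla U|$ is bounded below on $Q$, the lemma follows.
\end{proof}

\subsection{Estimates near an attractor}

\begin{lemma}\label{near}
Each attractor $\calA\subset\calG$ has a neighborhood on which the $L^2$ norm of $b(s)$ tends to $0$.
\end{lemma}

\begin{proof}
Choose $r_1,r_2$ so that $r_1<r<r_2$ on $\supp\chi$. Apply Lemma~\ref{localize}, with $\rho$ so small that Proposition~\ref{decay} applies to $U_\rho$. Put
\[
\chi_1=\kappa(4\varrho/\rho),\qquad \tilde b=e^{itU|_\calA}\chi_1b .
\]
Then $\tilde b$ is supported in $K_\rho$, and we regard it as a function on $\mathcal Y$. Choose a smooth function $\omega$, with $0\le\omega\le1$, which equals $1$ on $K_\rho\cap\supp\nabla\chi_1$. We take its support to be a compact subset of the tube around $\calA$ which contains no critical point of $U$.

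By \eqref{modes},
\[
i\del_s\tilde b=\tfrac h2\Delta \tilde b+h^{-1}U_\rho \tilde b-i\omega \tilde b+\sqrt\omega\,e_1+e_2,\qquad\|e_2\|\le\|e\| .
\]
Here $\sqrt\omega\,e_1$ collects the term $i\omega \tilde b$ and the commutator of $\frac h2\Delta$ with $\chi_1$. Thus $e_1$ is supported in $\supp\omega$, and $|e_1|\le C(|b|+|h\nabla b|)$. By Lemma~\ref{smoothing}, $\|e_1\|^2$ is integrable in $s$.

Let $a$ solve \eqref{model}, for the potential $U_\rho$, with $a(s_0)=\tilde b(s_0)$. The difference $q=\tilde b-a$ satisfies
\[
\tfrac12\frac{d}{ds}\|q\|^2\le-\|\sqrt\omega\,q\|^2+\|\sqrt\omega\,q\|\,\|e_1\|+\|q\|\,\|e\|\le\tfrac14\|e_1\|^2+\|q\|\,\|e\| .
\]
Hence $\sup_{s\ge s_0}\|q(s)\|$ tends to $0$ as $s_0\to\infty$. Since $\tilde b$ is supported in $K_\rho$,
\[
\|\tilde b(s)\|\le\|a(s)\|_{L^2(K_\rho)}+\|q(s)\| .
\]
For fixed $s_0$, the first term on the right tends to $0$ by Proposition~\ref{decay}. It follows that $\|\chi_1b(s)\|\to0$.
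\end{proof}

We can now prove \eqref{goal}. By \eqref{modes}, $\|b(s)\|$ has a limit as $s\to\infty$. Fix $\Lambda>0$. Since $\langle Hb,b\rangle$ is bounded, the integral of $|b|^2$ over $\{U>\Lambda\}$ is at most $C/\Lambda$. The part of $\{U\le\Lambda\}$ which lies over $\supp\chi$ is compact, so it meets only finitely many attractors. Near each of these the mass of $b$ tends to $0$, by Lemma~\ref{near}. On the compact set which remains, the mass tends to $0$ along a sequence of times, by Lemma~\ref{smoothing}. Hence $\lim\|b(s)\|^2\le C/\Lambda$. Letting $\Lambda\to\infty$ gives \eqref{goal}, and completes the proof of Theorem~\ref{main}. \qed

\end{document}
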